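# A short proof of existence, local uniqueness and the Morse index formula for multi-bubble solutions of the exponential biharmonic Choquard equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Deng constructed multi-bubble solutions of an exponential biharmonic Choquard equation on a domain in $\mathbb R^4$, proved local uniqueness and nondegeneracy, and computed the Morse index. We give a short, self-contained proof of all these results. It rests on an exact formula for the energy in coordinates that translate and dilate with the bubbles, and on one Poincaré inequality. The proof also gives uniqueness in a larger class, an $L^\infty$ neighbourhood of fixed size of the family of approximate solutions.

## 1. The theorem

Let $\Omega\subset\mathbb R^4$ be a bounded $C^6$ domain, let $0<\alpha<4$, and let $K\in C^3(\overline\Omega)$ be positive. Write $Ig(x)=\int_\Omega |x-y|^{-\alpha}g(y)\,dy$. We study
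$$
\Delta^2u=N(u):=\varepsilon^{8-\alpha}Ke^u\,I(Ke^u)\ \text{ in }\Omega,\qquad u=\Delta u=0\ \text{ on }\partial\Omega. \tag{1}
$$
Solutions are the critical points of
$$
J(u)=\frac12\|u\|^2-\frac{\varepsilon^{8-\alpha}}2\int_\Omega Ke^u\,I(Ke^u)
$$
on $\mathcal H=H^2(\Omega)\cap H^1_0(\Omega)$, where $\|u\|^2=\int_\Omega|\Delta u|^2$. We write $\|\cdot\|_n$ for the $L^n(\Omega)$ norm. Put
$$
b=\frac{8-\alpha}2,\qquad M=16\pi^2b,\qquad \sigma=\min\{1,\alpha\},\qquad C_\alpha^{2b}=\frac{12(8-\alpha)(6-\alpha)(4-\alpha)}{\pi^2}.
$$
Let $G(x,y)=-\frac1{8\pi^2}\log|x-y|+H(x,y)$ be the Navier Green function. For an $m$-tuple $\xi=(\xi_1,\dots,\xi_m)$ of distinct points of $\Omega$, set
$$
S_i(x;\xi)=MH(x,\xi_i)+M\sum_{j\ne i}G(x,\xi_j),\qquad \theta_i(x;\xi)=\log K(x)+S_i(x;\xi),
$$
$$
\mathcal F(\xi)=\sum_i\Big[\log K(\xi_i)+\frac12S_i(\xi_i;\xi)\Big].
$$
The bubbles are
$$
U_{\mu,a}(x)=b\log\frac{C_\alpha\mu}{1+\mu^2|x-a|^2}.
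$$
The projection $PU_{\mu,a}$ has the same bilaplacian and zero Navier data. For $p=(t,\xi)$ with $t\in\mathbb R^m$, define
$$
\mu_i=\mu_i(p)=\frac{C_\alpha}{\varepsilon}\exp\Big(t_i-\frac{\theta_i(\xi_i;\xi)}b\Big),\qquad V_p=\sum_iPU_{\mu_i,\xi_i}. \tag{2}
$$

**Theorem.** *Let $\xi^*$ be an isolated critical point of $\mathcal F$ at which $\nabla\mathcal F$ has nonzero local degree, and put $p^*=(0,\xi^*)$. Let $0<\tau<\sigma$ and $0<\beta<\min\{1,4-\alpha\}$.*

**(A)** *For small $\varepsilon>0$ there are a positive solution $u_\varepsilon\in C^{4,\beta}(\overline\Omega)$ of (1) and parameters $p_\varepsilon=(t_\varepsilon,\xi_\varepsilon)$, independent of $\tau$ and $\beta$, such that as $\varepsilon\to0$:*

1. *$\xi_\varepsilon\to\xi^*$ and $|t_\varepsilon|+\|u_\varepsilon-V_{p_\varepsilon}\|_\infty+\|u_\varepsilon-V_{p_\varepsilon}\|\le C\varepsilon^\tau$;*
2. *$N(u_\varepsilon)\rightharpoonup M\sum_i\delta_{\xi_i^*}$ as measures;*
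3. *$u_\varepsilon\to M\sum_iG(\cdot,\xi_i^*)$ in $C^{4,\beta}_{\rm loc}(\overline\Omega\setminus\{\xi_1^*,\dots,\xi_m^*\})$;*
4. *$u_\varepsilon(\xi_{i,\varepsilon})=2b\log(C_\alpha/\varepsilon)-2\log K(\xi_{i,\varepsilon})-S_i(\xi_{i,\varepsilon};\xi_\varepsilon)+o(1)$.*

*Suppose in addition that $D^2\mathcal F(\xi^*)$ is nonsingular.*

**(B)** *For small $\varepsilon$, the Hessian $J''(u_\varepsilon)$ has trivial kernel in $\mathcal H$. Its Morse index is*
$$
m+\operatorname{ind}(-D^2\mathcal F(\xi^*))=5m-\operatorname{ind}(D^2\mathcal F(\xi^*)).
$$

**(C)** *There is $r>0$ such that the following holds for small $\varepsilon$. If $v$ solves (1) and $\|v-V_p\|_\infty\le r$ for some $p$ with $|p-p^*|\le r$, then $v=u_\varepsilon$.*

### Previous results

For $K\in C^4$, parts (A) and (B) and a weaker form of (C) are the main results of Chen and Deng [9, Theorems 1.1 and 1.2]. Their uniqueness statement concerns solutions $v=V_{(s,\eta)}+\psi$ for which $\psi$ satisfies $5m$ orthogonality conditions, $|s|\le C_0\varepsilon^\tau|\log\varepsilon|$, and, after relabelling the peaks,
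$$
\sum_i\big(|s_i-t_{i,\varepsilon}|+\mu_i(p_\varepsilon)|\eta_i-\xi_{i,\varepsilon}|\big)+\|\psi-\phi_\varepsilon\|_\infty+\|\psi-\phi_\varepsilon\|<r'.
$$
Here $\phi_\varepsilon=u_\varepsilon-V_{p_\varepsilon}$. With $r'=r/2$, such a $v$ satisfies the hypothesis of (C) for small $\varepsilon$, by (A1). So the theorem above contains both of theirs.

The proof in [9] is the only one I know. It uses the spectral theory of the linearized Choquard operator from [10], weighted pointwise estimates, and a blow-up argument with a neck analysis. It also needs sharp asymptotics of a biharmonic capacity, cancellations in the differentiated reduced energy, and a logarithmic localization of the Hessian.

For the local equation $\Delta^2u=\varepsilon^4Ke^u$, concentrating solutions were constructed in [4, 11]. For the planar Choquard equation, Battaglia and Luo [5] prove existence, assuming $\alpha>1/2$ when $m\ge2$. Chen, Chen and Deng [8] prove existence, local uniqueness and an index formula for a biharmonic Neumann problem.

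### What is new

The main contribution is the proof, which uses none of the tools of [9] just listed. It rests on three observations.

* After a pull-back that translates and dilates each core, $\varepsilon$ and $p$ separate exactly in the energy. Differentiating in $\xi$ then costs no power of $\varepsilon$.
* To leading order, the scale $t_i$ enters the nonlinear term only through the sum $bt_i+\phi$, where $\phi$ is the correction. We therefore solve for $t$ and $\phi$ together. Completing a square exhibits the $m$ negative directions, and no small eigenvalue has to be computed.
* Positivity in the remaining directions follows from Cauchy–Schwarz and the spectrum of the logarithmic kernel on $\mathbb S^4$. It comes down to $96<120$.

The larger uniqueness class in (C) is also new.

Several ingredients are borrowed. Parametrizing a neighbourhood of the bubbles by orthogonality conditions goes back to Bahri and Coron [3]. Working in $L^n$ with an arbitrarily small loss in the power of $\varepsilon$ follows Esposito, Grossi and Pistoia [12]. Pulling back by diffeomorphisms is the classical device of domain variation, and moving coordinates are used for a $C^2$ expansion in [8]. Transferring the logarithmic kernel to the sphere comes from [6, 7] and is also used in [8].

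**Conventions.** Throughout, $\varepsilon$ is small and constants are independent of $\varepsilon$ and $p$. We write $\widetilde O(\varepsilon^s)$ for a quantity that is $O(\varepsilon^{s-\delta})$ for every $\delta>0$. Quadratic forms are identified with their bilinear forms and self-adjoint operators.

## 2. Classical facts

**Linear elliptic theory** [2, 14]. The norm $\|\cdot\|$ is equivalent to the $H^2$ norm on $\mathcal H$. Let $g\in L^s$ with $1<s<\infty$. The solution $u\in\mathcal H$ of $\int\Delta u\,\Delta\psi=\int g\psi$ for all $\psi\in\mathcal H$ is $u=\int G(\cdot,y)g(y)\,dy$. It lies in $W^{4,s}$, has zero Navier data, and satisfies
$$
\|u\|_\infty+\|u\|\le C_s\|g\|_s. \tag{3}
$$
The usual $W^{4,s}$ and Schauder estimates hold, both globally and locally up to the boundary. The function $H$ is smooth on $\Omega\times\Omega$, and $y\mapsto H(\cdot,y)$ is smooth from $\Omega$ to $C^4(\overline\Omega)$.

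**Exponential integrability** [1]. There is $c>0$ such that $\int_\Omega e^{c\phi^2}\le C$ whenever $\|\phi\|\le1$. (Apply Adams' inequality to a compactly supported extension.) Hence $\|\phi\|_n\le C\sqrt n\,\|\phi\|$. Summing the exponential series shows that, for each $n<\infty$, the map $\phi\mapsto e^\phi$ is smooth from $\mathcal H$ to $L^n$, and $\|e^{|\phi|}\|_n$ is bounded on bounded sets.

By Young's inequality, $I$ is bounded on every $L^n$. So $J$ is smooth, and $N(u)\in L^n$ for all $u\in\mathcal H$ and $n<\infty$. In particular, solutions of (1) lie in every $W^{4,n}$.

**The Funk–Hecke formula** ([6], [13, Corollary 4.3]). For $0<s<4$, the kernel $|\omega-\omega'|^{-s}$ on $\mathbb S^4$ acts on spherical harmonics of degree $k$ as multiplication by
$$
\mathsf e_k(s)=\frac{2^{6-s}\pi^2}{(4-s)(6-s)}\prod_{j=0}^{k-1}\frac{2j+s}{2j+8-s}.
$$
For $k\ge1$, divide by $s$ and let $s\to0$. This shows that $-\frac1{8\pi^2}\log|\omega-\omega'|$ has eigenvalue $1/(k(k+1)(k+2)(k+3))$. So if $q\in L^2(\mathbb S^4)$ is orthogonal to the constants and to the five coordinate functions, then
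$$
-\frac1{8\pi^2}\iint\log|\omega-\omega'|\,q(\omega)q(\omega')\,d\omega\,d\omega'\le\frac1{120}\int q^2\,d\omega. \tag{4}
$$

**Stereographic projection.** With $Y=\mu(x-a)$, put
$$
\omega_{\mu,a}(x)=\frac{(2Y,\,1-|Y|^2)}{1+|Y|^2}\in\mathbb S^4,\qquad \rho_{\mu,a}(x)=\frac{2\mu}{1+|Y|^2},\qquad F_{\mu,a}=6b\,\rho_{\mu,a}^4 .
$$
Dropping subscripts, we have
$$
d\omega=\rho^4dx,\qquad |\omega(x)-\omega(y)|^2=\rho(x)\rho(y)|x-y|^2. \tag{5}
$$
Direct computation gives $\Delta^2U=F$ and $\int_{\mathbb R^4}F=M$. Since $e^U=(C_\alpha\rho/2)^b$, formula (5) also gives
$$
\int_{\mathbb R^4}\frac{e^{U(x)+U(y)}}{|x-y|^\alpha}\,dy=(C_\alpha/2)^{2b}\,\mathsf e_0(\alpha)\,\rho(x)^4=F(x). \tag{6}
$$

We write $\mu_i^*=\mu_i(p^*)$, and $U_i,\omega_i,\rho_i,F_i$ for the objects with parameters $(\mu_i^*,\xi_i^*)$. By scaling,
$$
\int_{\mathbb R^4}|x-\xi_i^*|^j\rho_i^4\,dx\le C\varepsilon^j\qquad(j=0,1,2). \tag{7}
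$$

## 3. The energy in moving coordinates

### 3.1. The coordinates

Let $\vartheta_i(x)=\theta_i(x;\xi^*)-\theta_i(\xi_i^*;\xi^*)$. Fix $R>0$ so small that the closed balls $\overline B(\xi_i^*,4R)$ are disjoint subsets of $\Omega$ and
$$
e^{2\vartheta_i}\le 4/b\quad\text{on }B_i:=B(\xi_i^*,R). \tag{8}
$$
This is possible because $b<4$. Write $2B_i=B(\xi_i^*,2R)$. Fix $\chi\in C_c^\infty(B(0,2))$ with $\chi=1$ on $B(0,1)$.

The ratio $\lambda_i=\mu_i^*/\mu_i(p)$ does not depend on $\varepsilon$, since
$$
-b\log\lambda_i=bt_i-\theta_i(\xi_i;\xi)+\theta_i(\xi_i^*;\xi^*). \tag{9}
$$
Define
$$
\Phi_p(x)=x+\sum_i\chi\Big(\frac{x-\xi_i^*}{2R}\Big)\big[\xi_i-\xi_i^*+(\lambda_i-1)(x-\xi_i^*)\big].
$$
For $p$ in a small closed ball $\mathcal P$ about $p^*$, we have $|D\Phi_p-\mathrm{Id}|\le\frac12$. So $\Phi_p$ is a diffeomorphism of $\overline\Omega$ that equals the identity near $\partial\Omega$. On $2B_i$ it is the similarity $x\mapsto\xi_i+\lambda_i(x-\xi_i^*)$.

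Put $a_p(\phi)=\|\phi\circ\Phi_p^{-1}\|^2$. After a change of variables, this is the integral of a quadratic expression in $\nabla\phi$ and $D^2\phi$ whose coefficients are $C^3$ in $p$. Thus $a_p$ is a $C^3$ family of bounded quadratic forms on $\mathcal H$, independent of $\varepsilon$. Since $\Phi_{p^*}$ is the identity, we can shrink $\mathcal P$ so that
$$
a_p(\phi)\ge\tfrac34\|\phi\|^2\qquad(p\in\mathcal P). \tag{10}
$$

In place of $V_p$ we use the explicit function
$$
W_p(y)=\sum_i\Big[MG(y,\xi_i)-b\,\chi\Big(\frac{y-\xi_i}{\lambda_iR}\Big)\log\Big(1+\frac1{\mu_i^2|y-\xi_i|^2}\Big)\Big].
$$
It has zero Navier data. Its logarithmic singularities cancel, and
$$
W_p=U_{\mu_i,\xi_i}+b\log(\mu_i/C_\alpha)+S_i(\cdot\,;\xi)\quad\text{on }\Phi_p(B_i), \tag{11}
$$
$$
W_p=\sum_i\big[-b\log(\mu_i^{-2}+|\cdot-\xi_i|^2)+MH(\cdot,\xi_i)\big]+O(\varepsilon^2)\quad\text{in }C^4(\overline\Omega). \tag{12}
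$$
By (12) and (3),
$$
\Big\|\Delta^2W_p-\sum_iF_{\mu_i,\xi_i}\Big\|_\infty+\|W_p-V_p\|_\infty+\|W_p-V_p\|\le C\varepsilon^2. \tag{13}
$$

The cutoff terms of $W_p$ become independent of $p$ when composed with $\Phi_p$. This has two consequences. First,
$$
h_p:=W_p\circ\Phi_p-W_{p^*}=M\sum_i\big[G(\Phi_p(\cdot),\xi_i)-G(\cdot,\xi_i^*)\big]
$$
is independent of $\varepsilon$. It is a $C^3$ function of $(p,x)\in\mathcal P\times\overline\Omega$, because
$$
h_p(x)=-2b\log\lambda_i+S_i(\Phi_px;\xi)-S_i(x;\xi^*)\quad\text{on }2B_i. \tag{14}
$$

Second, let $f=\Delta^2W_{p^*}$. Away from the centres, only the cutoff terms contribute to $\Delta^2W_p$. So $\Delta^2W_p$ is supported in $\bigcup_i\Phi_p(2B_i)$, and $\lambda_i^4(\Delta^2W_p)\circ\Phi_p=f$ on $2B_i$. Therefore
$$
\int_\Omega\Delta W_p\,\Delta\psi=\int_\Omega f\,(\psi\circ\Phi_p)\qquad(\psi\in\mathcal H). \tag{15}
$$

For $p\in\mathcal P$ and $\phi\in\mathcal H$, define
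$$
u(p,\phi)=W_p+\phi\circ\Phi_p^{-1},\qquad E(p,\phi)=J(u(p,\phi)).
$$

### 3.2. A measure independent of $p$

Let $g=\varepsilon^bKe^{W_{p^*}}$. On $\Omega\times\Omega$ define
$$
d\Gamma=\frac{g(x)g(y)}{|x-y|^\alpha}\,dx\,dy,\qquad \mathsf d(x,y)=\min_i\big(|x-\xi_i^*|+|y-\xi_i^*|\big).
$$
Let $\Gamma_i$ be the restriction of $\Gamma$ to $B_i\times B_i$. Let $M_i$ be its mass and $\gamma_i$ the density of either of its marginals. Put $\gamma=\sum_i\gamma_i$.

**Lemma 1.** *We have $\gamma_i\le24\rho_i^4$, $M_i=M+O(\varepsilon)$, and*
$$
\iint d\Gamma\le C,\qquad\iint\mathsf d\;d\Gamma\le C\varepsilon^\sigma,\qquad\|f-\gamma\|_1\le C\varepsilon. \tag{16}
$$
*For every $\delta>0$ there are $n<\infty$ and $C$ such that*
$$
\begin{gathered}
\iint|\psi_1(x)\psi_2(y)|\,d\Gamma\le C\varepsilon^{-\delta}\|\psi_1\|_n\|\psi_2\|_n,\\
\iint|\psi_1(x)\psi_2(y)|\,\mathsf d\;d\Gamma\le C\varepsilon^{\sigma-\delta}\|\psi_1\|_n\|\psi_2\|_n,\qquad
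\int|(f-\gamma)\psi|\le C\varepsilon^{\sigma-\delta}\|\psi\|_n .
\end{gathered}\tag{17}
$$

*Proof.* By (2) and (11), $g=e^{U_i+\vartheta_i}$ on $B_i$. Outside these balls, $g\le C\varepsilon^b$. Hence
$$
\|g\|_1\le C\varepsilon^{\alpha/2},\qquad\|g\|_\infty\le C\varepsilon^{-b}. \tag{18}
$$

By (6), the measure $e^{U_i(x)+U_i(y)}|x-y|^{-\alpha}dx\,dy$ on $\mathbb R^4\times\mathbb R^4$ has both marginals equal to $F_i$. The density of $\Gamma_i$ with respect to this measure is $1_{B_i\times B_i}e^{\vartheta_i(x)+\vartheta_i(y)}$. This density is at most $4/b$ by (8), so $\gamma_i\le24\rho_i^4$. It differs from $1$ by at most $C(|x-\xi_i^*|+|y-\xi_i^*|)$. So (7) gives
$$
\|\gamma_i-F_i\|_{L^1(\mathbb R^4)}+\iint\mathsf d\;d\Gamma_i\le C\varepsilon .
$$
For $i\ne j$ we have $\Gamma(B_i\times B_j)\le C\|g\|_1^2\le C\varepsilon^\alpha$. The set where $x$ or $y$ lies outside $\bigcup_iB_i$ has mass at most $C\varepsilon^b\|g\|_1\le C\varepsilon^4$. Together with (13), this proves (16) and the estimate of $M_i$.

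Suppose $\|\nu\|_1\le C\varepsilon^s$ with $0\le s\le1$, and $\|\nu\|_\infty\le C\varepsilon^{-8}$. Hölder's inequality gives
$$
\int|\nu\psi|\le\|\nu\|_1^{1-1/n}\|\nu\|_\infty^{1/n}\|\psi\|_n\le C\varepsilon^{s-9/n}\|\psi\|_n .
$$
By (16) and (18), this applies to $f-\gamma$ and to the marginals of $\Gamma$ and $\mathsf d\,\Gamma$. After using Cauchy–Schwarz in the double integrals, we obtain (17). ∎

### 3.3. The energy identity

Put $\ell_i(x,y)=2bt_i+\phi(x)+\phi(y)$.

**Proposition 2.** *The function $E$ is $C^2$ on $\mathcal P\times\mathcal H$. With a constant $E^0_\varepsilon$ independent of $(p,\phi)$,*
$$
E(p,\phi)=E^0_\varepsilon-M\mathcal F(\xi)+\frac12a_p(\phi)-\frac12\sum_i\iint(e^{\ell_i}-1-\ell_i)\,d\Gamma_i+\mathcal R(p,\phi), \tag{19}
$$
*where*
$$
\mathcal R(p,\phi)=\mathcal R_0(p)+\int(f-\gamma)\phi-\frac12\iint\hat k_p\,e^{\phi(x)+\phi(y)}\,d\Gamma. \tag{20}
$$
*Here $\|\mathcal R_0\|_{C^2(\mathcal P)}\le C\varepsilon$, the kernel $\hat k_p$ is symmetric, and $|\partial_p^j\hat k_p|\le C\mathsf d$ for $j\le2$. In particular, $D\mathcal R$ and $D^2\mathcal R$ are $\widetilde O(\varepsilon^\sigma)$ for $\|\phi\|\le1$.*

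*Proof.* By (15) and a change of variables,
$$
E=\frac12\int fW_{p^*}+\frac12\int fh_p+\int f\phi+\frac12a_p(\phi)-\frac12\iint k_p\,e^{\phi(x)+\phi(y)}\,d\Gamma, \tag{21}
$$
where
$$
k_p(x,y)=j_p(x)j_p(y)\Big(\frac{|x-y|}{|\Phi_px-\Phi_py|}\Big)^\alpha,\qquad j_p=\frac{K\circ\Phi_p}{K}\,e^{h_p}\det D\Phi_p .
$$
The kernel $k_p$ is independent of $\varepsilon$. The vector $(\Phi_px-\Phi_py)/|x-y|$ has length in $[\frac12,\frac32]$, and it is affine in $(\xi,\lambda)$ with bounded coefficients. So $p\mapsto k_p$ is $C^2$ with values in $L^\infty(\Omega\times\Omega)$, and $E$ is $C^2$.

On $B_i\times B_i$ we have $k_p=\lambda_i^{-\alpha}j_p(x)j_p(y)$, which is $C^3$ in $(p,x,y)$. From (9) and (14),
$$
k_p(\xi_i^*,\xi_i^*)=e^{2bt_i},\qquad\frac12\sum_ih_p(\xi_i^*)=b\sum_it_i-\mathcal F(\xi)+\mathcal F(\xi^*). \tag{22}
$$
Set $\hat k_p=k_p-\sum_ie^{2bt_i}1_{B_i\times B_i}$. The first identity in (22) holds for all $p$, so $|\partial_p^j\hat k_p|\le C\mathsf d$ on $B_i\times B_i$. Outside these sets the bound holds because $\mathsf d\ge R$.

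Now substitute in (21) the definition of $\hat k_p$, the second identity in (22), and
$$
\frac12\iint\ell_i\,d\Gamma_i=bM_it_i+\int\gamma_i\phi .
$$
This gives (19) and (20) with
$$
\mathcal R_0(p)=\frac12\Big[\int fh_p-M\sum_ih_p(\xi_i^*)\Big]+b\sum_i(M-M_i)t_i .
$$
By (7) and (13), $|\int fh-M\sum_ih(\xi_i^*)|\le C\varepsilon\|h\|_{C^1}$ for every $h\in C^1(\overline\Omega)$. Taking $h=\partial_p^jh_p$ and using $M_i=M+O(\varepsilon)$ bounds $\mathcal R_0$. The last assertion follows by differentiating (20) and applying (17). ∎

## 4. A Poincaré inequality

Given $\phi$, let $q_i=q_i(\phi)$ equal $\phi$ minus a constant on $B_i$ and vanish outside $B_i$. The constant is chosen so that $\int\rho_i^4q_i=0$. Define
$$
\Lambda_i\phi=\int\rho_i^4\,q_i\,\omega_i\,dx\in\mathbb R^5,\qquad\Lambda=(\Lambda_1,\dots,\Lambda_m),\qquad X=\{\phi\in\mathcal H:\Lambda\phi=0\}.
$$
The space $X$ does not depend on $p$. The map $\Lambda_i$ vanishes on functions that are constant on $B_i$. The set $\omega_i(B_i)$ covers $\mathbb S^4$ except for a cap of measure $O(\varepsilon^4)$. Hence, with $\kappa=b|\mathbb S^4|/5$,
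$$
|\Lambda_i\phi|\le2\int_{B_i}\rho_i^4|\phi|,\qquad\Lambda_i(b\,\zeta\cdot\omega_i)=\kappa\zeta+O(\varepsilon^4|\zeta|)\quad(\zeta\in\mathbb R^5). \tag{23}
$$

We split $\ell_i$ into its $\Gamma_i$-mean and its oscillation. Put
$$
\bar\phi_i=\frac1{M_i}\int\gamma_i\phi,\qquad c_i=bt_i+\bar\phi_i,\qquad w_i(x,y)=\phi(x)+\phi(y)-2\bar\phi_i .
$$
Then $\ell_i=w_i+2c_i$ and $\iint w_i\,d\Gamma_i=0$. By (17),
$$
|\bar\phi_i|\le\widetilde O(1)\,\|\phi\|. \tag{24}
$$

**Lemma 3.** *For $\phi\in X$ we have $\sum_i\iint w_i^2\,d\Gamma_i\le\|\phi\|^2$.*

*Proof.* Let $\Psi_i=\rho_i^4q_i$, $\Psi=\sum_i\Psi_i$ and $A=\sum_i\int\rho_i^4q_i^2$. Each $\Psi_i$ has integral zero, so $A=\int\Psi\phi$. Cauchy–Schwarz in $\mathcal H$ gives
$$
A^2\le\|\phi\|^2\iint G(x,y)\Psi(x)\Psi(y)\,dx\,dy .
$$
On $B_i\times B_j$ we have $G=-\frac{\delta_{ij}}{8\pi^2}\log|x-y|+L_{ij}(x,y)$, where $L_{ij}$ is Lipschitz.

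Since $\int\Psi_i=0$, we may subtract $L_{ij}(\xi_i^*,y)$ from $L_{ij}$. By (7) and Cauchy–Schwarz, the contribution of $L_{ij}$ is then at most
$$
C\int|x-\xi_i^*||\Psi_i|\int|\Psi_j|\le C\varepsilon A .
$$

By (5), $\log|x-y|$ differs from $\log|\omega_i(x)-\omega_i(y)|$ by a function of $x$ plus a function of $y$. These contribute nothing, again because $\int\Psi_i=0$. The function $q_i\circ\omega_i^{-1}$ on $\mathbb S^4$ is orthogonal to the constants by construction, and to the coordinate functions because $\Lambda_i\phi=0$. By (4), the logarithmic terms contribute at most $A/120$ in total.

Thus $A\le(\frac1{120}+C\varepsilon)\|\phi\|^2$. Finally, the mean minimizes the quadratic deviation, and $\gamma_i\le24\rho_i^4$. So
$$
\sum_i\iint w_i^2\,d\Gamma_i\le4\sum_i\int\gamma_i(\phi-\bar\phi_i)^2\le4\sum_i\int\gamma_iq_i^2\le96A\le\|\phi\|^2.\qquad∎
$$

Write $z=(t,\phi)\in Z:=\mathbb R^m\times X$, with the product norm. Apart from $\mathcal R$, the part of (19) that is quadratic in $z$ is $\frac12Q_\xi(z)$, where
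$$
\begin{aligned}
Q_\xi(z)&=a_{(0,\xi)}(\phi)-\frac12\sum_i\iint\ell_i^2\,d\Gamma_i\\
&=\Big[a_{(0,\xi)}(\phi)-\frac12\sum_i\iint w_i^2\,d\Gamma_i\Big]-2\sum_iM_ic_i^2 .
\end{aligned}
$$
The bracket does not involve $t$, and it is at least $\frac14\|\phi\|^2$ by (10) and Lemma 3. By (24), the linear change of variables $(t,\phi)\mapsto(c,\phi)$ and its inverse have norm $\widetilde O(1)$. Therefore
$$
Q_\xi\text{ is invertible on }Z,\qquad\|Q_\xi^{-1}\|=\widetilde O(1),\qquad\operatorname{ind}Q_\xi=m. \tag{25}
$$

## 5. From $E$ back to $J$

The map $p\mapsto\phi\circ\Phi_p^{-1}\in\mathcal H$ is continuous for every $\phi\in\mathcal H$. It is differentiable if $\phi$ also lies in $H^3$. The next lemma deals with this loss of a derivative.

**Lemma 4.** *Let $p$ be interior to $\mathcal P$, let $\phi\in X$, and put $u=u(p,\phi)$.*

*(a) If $u$ solves (1), then $DE(p,\phi)=0$ on $\mathbb R^{5m}\times\mathcal H$.*

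*(b) There is $\eta_0>0$, independent of $\varepsilon$, with the following property. If $\|\phi\|\le\eta_0$ and $(p,\phi)$ is a critical point of $E|_{\mathcal P\times X}$, then $u$ solves (1). Moreover, the Hessian of $E|_{\mathcal P\times X}$ at $(p,\phi)$ equals $J''(u)[T\cdot,T\cdot]$ for an isomorphism $T:\mathbb R^{5m}\times X\to\mathcal H$.*

*Proof.* In both cases, the functional $\psi\mapsto J'(u)[\psi\circ\Phi_p^{-1}]$ vanishes on $X$. So it is a linear combination of the components of $\Lambda$, each of which is integration against a bounded function. Elliptic regularity gives $u\in H^4$, and hence $\phi\in H^3$.

Thus $\dot u=\partial_pu(p,\phi)\dot p$ exists in $\mathcal H$ for every $\dot p\in\mathbb R^{5m}$. For every $\psi\in\mathcal H$,
$$
u(p+s\dot p,\phi+s\psi)=u+s\,T(\dot p,\psi)+o(s)\ \text{ in }\mathcal H,\qquad T(\dot p,\psi):=\dot u+\psi\circ\Phi_p^{-1}.
$$
It follows that $DE=J'(u)\circ T$, which proves (a). If $J'(u)=0$, Taylor's formula for $J$ along the same curve gives $D^2E=J''(u)[T\cdot,T\cdot]$.

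For (b), it remains to show that $T:\mathbb R^{5m}\times X\to\mathcal H$ is bijective. This holds if $\dot p\mapsto\Lambda(\dot u\circ\Phi_p)$ is invertible on $\mathbb R^{5m}$. By (2), we may use
$$
\zeta_i=(\zeta_i',\zeta_i'')=(\mu_i\dot\xi_i,\ \dot\mu_i/\mu_i)\in\mathbb R^4\times\mathbb R
$$
as linear coordinates for $\dot p$. The variation of $U_{\mu_i,\xi_i}$ is $b\,\zeta_i\cdot\omega_{\mu_i,\xi_i}$. So (11) gives, on $B_i$,
$$
\dot u\circ\Phi_p=b\,\zeta_i\cdot\omega_i+b\zeta_i''+O(\varepsilon|\zeta|)+\nabla\phi\cdot\big(\zeta_i''(x-\xi_i^*)-\zeta_i'/\mu_i^*\big).
$$
By scaling, $\|\rho_i^4(|x-\xi_i^*|+\varepsilon)\|_{4/3}\le C$. By Sobolev's inequality, $\|\nabla\phi\|_4\le C\|\phi\|$. Hence (23) and Hölder's inequality give
$$
\Lambda(\dot u\circ\Phi_p)=\kappa\zeta+O\big((\varepsilon+\|\phi\|)|\zeta|\big).
$$
This map is invertible when $\varepsilon$ and $\eta_0$ are small. ∎

## 6. Proof of the theorem

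### 6.1. Existence

Let $\mathcal D$ be a closed ball about $\xi^*$ that contains no other critical point of $\mathcal F$, with $\{0\}\times\mathcal D$ interior to $\mathcal P$. If $\xi^*$ is nondegenerate, we also require
$$
\|D^2\mathcal F(\xi^*)^{-1}D^2\mathcal F(\xi)-\mathrm{Id}\|\le\tfrac14\qquad(\xi\in\mathcal D). \tag{26}
$$
Regard $E$ as a function of $(\xi,z)\in\mathcal D\times\mathcal B$, where
$$
\mathcal B=\{z\in Z:\|z\|\le\varepsilon^{\sigma/4}\}.
$$
We have the pointwise bound
$$
|e^{\ell_i}-1|\le C\big(|t|+|\phi(x)|+|\phi(y)|\big)e^{|\phi(x)|}e^{|\phi(y)|}. \tag{27}
$$
Differentiate (19), and use (17), (27) and the smoothness of $a_p$. Uniformly on $\mathcal D\times\mathcal B$, we get
$$
D_zE(\xi,0)=\widetilde O(\varepsilon^\sigma),\qquad D_\xi E(\xi,z)=-M\nabla\mathcal F(\xi)+o(1), \tag{28}
$$
$$
D^2E(\xi,z)=\begin{pmatrix}-MD^2\mathcal F(\xi)&0\\0&Q_\xi\end{pmatrix}+\widetilde O(\varepsilon^{\sigma/4}). \tag{29}
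$$

Consider the map $z\mapsto z-Q_\xi^{-1}D_zE(\xi,z)$. By (25), (28) and (29), it has Lipschitz constant $\widetilde O(\varepsilon^{\sigma/4})$ on $\mathcal B$, and its value at $0$ is $\widetilde O(\varepsilon^\sigma)$. It is therefore a contraction of $\mathcal B$. So $D_zE(\xi,\cdot)$ has exactly one zero $z(\xi)$ in $\mathcal B$, and
$$
\|z(\xi)\|=\widetilde O(\varepsilon^\sigma). \tag{30}
$$
By the implicit function theorem, $z(\xi)$ is $C^1$. The function $\mathcal E(\xi)=E(\xi,z(\xi))$ satisfies
$$
\nabla\mathcal E=D_\xi E,\qquad D^2\mathcal E=E_{\xi\xi}-E_{\xi z}E_{zz}^{-1}E_{z\xi}.
$$
So (25), (28) and (29) give
$$
\nabla\mathcal E\to-M\nabla\mathcal F\quad\text{in }C^1(\mathcal D). \tag{31}
$$

By the degree hypothesis, $\mathcal E$ has a critical point $\xi_\varepsilon\in\mathcal D$. Since $\xi^*$ is the only critical point of $\mathcal F$ in $\mathcal D$, we have $\xi_\varepsilon\to\xi^*$. Write $z(\xi_\varepsilon)=(t_\varepsilon,\phi)$ and $p_\varepsilon=(t_\varepsilon,\xi_\varepsilon)$. By Lemma 4(b), $u_\varepsilon:=u(p_\varepsilon,\phi)$ solves (1).

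### 6.2. The remaining assertions of (A)

Write $u=u_\varepsilon$ and $p=p_\varepsilon$.

*Positivity and regularity.* Since $N(u)>0$, the maximum principle gives $-\Delta u>0$ and then $u>0$. For $a,a'>0$ we have
$$
|a^{-\alpha}-a'^{-\alpha}|\le C|a-a'|^\beta\,(a^{-\alpha-\beta}+a'^{-\alpha-\beta}).
$$
As $\alpha+\beta<4$, it follows that $I$ is bounded from $L^\infty$ to $C^{0,\beta}(\overline\Omega)$. Since $u\in W^{4,n}$ for all $n<\infty$, we get $N(u)\in C^{0,\beta}(\overline\Omega)$. Hence $u\in C^{4,\beta}(\overline\Omega)$.

*Assertions 1, 2 and 4.* By Lemma 4(a), (19) and (20), every $\psi\in\mathcal H$ satisfies
$$
a_p(\phi,\psi)=\sum_i\iint(e^{\ell_i}-1)\psi(x)\,d\Gamma_i-\int(f-\gamma)\psi+\iint\hat k_p\,e^{\phi(x)+\phi(y)}\psi(x)\,d\Gamma .
$$
The left side equals $\int(N(u)-\Delta^2W_p)(\psi\circ\Phi_p^{-1})$. By (17), (27) and (30), the right side is bounded by $C\varepsilon^\tau\|\psi\|_n$ for some large $n<\infty$. By duality,
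$$
\|N(u)-\Delta^2W_p\|_{n/(n-1)}\le C\varepsilon^\tau .
$$
Together with (3), (13) and (30), this proves (A1) and (A2). By (11),
$$
u(\xi_{i,\varepsilon})=2b\log\mu_i+S_i(\xi_{i,\varepsilon};\xi_\varepsilon)+o(1).
$$
Inserting (2) gives (A4).

*Assertion 3.* Let $\Omega'=\overline\Omega\setminus\{\xi_1^*,\dots,\xi_m^*\}$, $u_0=M\sum_iG(\cdot,\xi_i^*)$ and $\tilde g=\varepsilon^bKe^u$. By (12), (13) and (A1), $u\to u_0$ locally uniformly in $\Omega'$. Hence $\tilde g\to0$ locally uniformly there. Also $\tilde g\circ\Phi_p\le Cg$, so $\|\tilde g\|_1\to0$ by (18).

Split the integral $I\tilde g$ into small balls about the points $\xi_i^*$ and their complement. This shows that $I\tilde g\to0$ in $C^{0,\beta}_{\rm loc}(\Omega')$. Thus $\Delta^2(u-u_0)=\tilde g\,I\tilde g\to0$ locally uniformly in $\Omega'$. Local $W^{4,n}$ estimates give $u\to u_0$ in $C^1_{\rm loc}(\Omega')$. Then $\tilde g\,I\tilde g\to0$ in $C^{0,\beta}_{\rm loc}(\Omega')$, and local Schauder estimates give (A3).

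### 6.3. Proof of (B)

Evaluate (29) at $(\xi_\varepsilon,z(\xi_\varepsilon))$. By (25), the block diagonal operator has index $m+\operatorname{ind}(-D^2\mathcal F(\xi^*))$ and an inverse of norm $\widetilde O(1)$. The error is $\widetilde O(\varepsilon^{\sigma/4})$. So the segment from the block diagonal operator to $D^2E$ consists of invertible self-adjoint operators, and the index is constant along it. By Lemma 4(b), $J''(u_\varepsilon)$ is invertible and has the same index.

### 6.4. Proof of (C)

Let $v$ solve (1), with $\|v-V_{p^0}\|_\infty\le r$ and $|p^0-p^*|\le r$. We take $\varepsilon\le r$. The constants below do not depend on $r$.

**Step 1: $v=u(p,\phi)$ with $\phi\in X$ and $|p-p^*|+\|\phi\|_\infty\le Cr$.**

Let $\xi_i^0$ and $\mu_i^0$ be the centres and scales of $p^0$. For small $\zeta\in\mathbb R^{5m}$, let $p(\zeta)$ be the parameter with centres $\xi_i^0+\zeta_i'/\mu_i^0$ and scales $\mu_i^0e^{\zeta_i''}$. Then $|p(\zeta)-p^0|\le C|\zeta|$.

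With $Y_j=\mu_j^0(y-\xi_j^0)$, the $j$-th logarithmic term in (12) equals
$$
2b\log\mu_j^0-b\log\big(e^{-2\zeta_j''}+|Y_j-\zeta_j'|^2\big).
$$
Its second derivatives in $\zeta$ are bounded uniformly in $Y_j$. So, uniformly on $\Omega$,
$$
W_{p(\zeta)}-W_{p^0}=b\sum_j\big(\zeta_j\cdot\omega_{\mu_j^0,\xi_j^0}+\zeta_j''\big)+O(|\zeta|^2+\varepsilon). \tag{32}
$$
Evaluate this at $y=\Phi_{p(\zeta)}(x)$ with $x\in B_i$. The terms with $j\ne i$ are $O(\varepsilon)$. Also $Y_i=\zeta_i'+e^{-\zeta_i''}\mu_i^*(x-\xi_i^*)$, so $\omega_{\mu_i^0,\xi_i^0}(y)=\omega_i(x)+O(|\zeta|)$. By (13) and (23),
$$
\Theta(\zeta):=\Lambda\big((v-W_{p(\zeta)})\circ\Phi_{p(\zeta)}\big)=-\kappa\zeta+O(r+|\zeta|^2).
$$
If $C_1$ is large and $r$ is then small, the continuous map $\zeta\mapsto\zeta+\Theta(\zeta)/\kappa$ sends the ball $|\zeta|\le C_1r$ into itself. Brouwer's theorem gives a zero $\zeta$ of $\Theta$ in this ball. Take $p=p(\zeta)$ and $\phi=(v-W_p)\circ\Phi_p$. The bound on $\|\phi\|_\infty$ follows from (32).

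**Step 2: $z=(t,\phi)$ lies in $\mathcal B$, where $p=(t,\xi)$.**

By Lemma 4(a), $DE(p,\phi)=0$. We apply this in the direction
$$
\dot\xi=0,\qquad\dot\phi=\phi,\qquad b\dot t_i=-c_i-\bar\phi_i .
$$
In this direction $\dot\ell_i=w_i-2c_i$. By Step 1, $|\dot t|+|\ell_i|\le Cr$. Since $\ell_i=w_i+2c_i$,
$$
(e^{\ell_i}-1)\dot\ell_i=w_i^2-4c_i^2+O(r)(w_i^2+c_i^2).
$$
The derivative of $\frac12a_p(\phi)$ is $a_p(\phi)+O(r)\|\phi\|^2$. The derivative of $\mathcal R$ is $O(\varepsilon^\sigma)$, by (16), (20) and $\|\phi\|_\infty\le Cr$. So (19), (10) and Lemma 3 give
$$
0\ge\big(\tfrac14-Cr\big)\|\phi\|^2+(2-Cr)\sum_iM_ic_i^2-C\varepsilon^\sigma .
$$
Fix $r$ small. Then $\|\phi\|+|c|\le C\varepsilon^{\sigma/2}$. By (24), $\|z\|=\widetilde O(\varepsilon^{\sigma/2})$, so $z\in\mathcal B$ for small $\varepsilon$.

**Step 3: conclusion.**

For small $r$ we have $\xi\in\mathcal D$. Since $DE(\xi,z)=0$ and $z\in\mathcal B$, Section 6.1 gives $z=z(\xi)$ and $\nabla\mathcal E(\xi)=0$. By (26) and (31), the derivative of $(-MD^2\mathcal F(\xi^*))^{-1}\nabla\mathcal E$ is within $\frac12$ of the identity on the ball $\mathcal D$. So $\nabla\mathcal E$ is injective on $\mathcal D$. Hence $\xi=\xi_\varepsilon$ and $v=u_\varepsilon$. ∎
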